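# The homotopy coherent universal property of the Sweedler hom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anel and Joyal proved that dg coalgebras over a field form a closed monoidal category over which dg algebras are enriched. Their hom objects are universal among strict coalgebras. We prove that they are universal among all homotopy coherent coalgebras when the source is connective and the target is coconnective, and in several other cases. In particular they compute the ∞-categorical Sweedler hom of any two ordinary algebras. Along the way we identify the cofree $E_1$-coalgebra on every complex and rectify all coconnective $E_1$-coalgebras. The connectivity bound is optimal: one degree lower, the ∞-categorical Sweedler hom can fail to be equivalent to any dg coalgebra.

## 1. Introduction

Fix a field $k$. Complexes are unbounded and homologically graded. Algebras are associative and unital, and coalgebras are coassociative and counital. No conilpotence is assumed. An object is *connective* if $H_i=0$ for $i<0$, and *coconnective* if $H_i=0$ for $i>0$.

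### Known results

The main theorem of Anel and Joyal [AJ] says that $(\mathsf{dgCoalg},\otimes,\mathrm{HOM})$ is symmetric monoidal closed, and that $\mathsf{dgAlg}$ is enriched, tensored, cotensored and symmetric monoidal over it. The enriched hom $\{A,B\}$ is characterized by
$$\mathsf{dgCoalg}(E,\{A,B\})\cong \mathsf{dgAlg}(A,[E,B]),$$
where $[E,B]$ is the convolution algebra.

Hyland, López Franco and Vasilakopoulou [HLV] proved such an enrichment for locally presentable braided monoidal closed categories. Model-categorical versions appear in [LG] and, for the weak equivalences of Koszul duality, in [HL, Eu]. Péroux [P] proved the ∞-categorical analogue. To state it, let $\mathcal D$ be the derived ∞-category of $k$, and put
$$\mathcal A=\mathrm{Alg}(\mathcal D),\qquad \mathcal C=\mathrm{Alg}(\mathcal D^{op})^{op},\qquad \mathcal S=\mathsf{dgCoalg}[\text{quasi-isomorphisms}^{-1}].$$
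Objects of $\mathcal C$ are called $E_1$-coalgebras. Péroux constructs a cofree functor $T^\vee_\infty:\mathcal D\to\mathcal C$, an internal hom $\mathrm{HOM}_\infty$ on $\mathcal C$, and an enrichment of $\mathcal A$ over $\mathcal C$ with
$$\mathrm{Map}_{\mathcal C}(E,\{A,B\}_\infty)\simeq \mathrm{Map}_{\mathcal A}(A,[E,B]).$$

These objects come from the adjoint functor theorem, and [P] does not identify them with those of [AJ]. The obstacle is that little is known about the canonical symmetric monoidal functor $\iota:\mathcal S\to\mathcal C$.

The best general result is due to Petersen, Roca i Lucio and Yalin [PRY1], who present $\mathcal C$ by $A_\infty$-coalgebras. They note that strict rectification is available for sufficiently connective coalgebras by Koszul duality, and that the lack of a workable description of cofree coalgebras blocks the usual method of proof. The paper [PRY2] states that $\iota$ is not an equivalence, and discusses positive and negative results in the conilpotent setting, including a theorem of Chen.

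### New results

Tensor products and convolution are compatible with localization. By adjunction, so is the Sweedler product $C\rhd A$ for cofibrant $A$. The question therefore concerns the two hom objects. The universal measuring and the evaluation map give natural comparison maps
$$\gamma:\iota\{A,B\}\to\{A,B\}_\infty,\qquad \gamma:\iota\,\mathrm{HOM}(C,D)\to \mathrm{HOM}_\infty(\iota C,\iota D).$$

**Theorem A.** *Let $A$ be a cofibrant dg algebra and $B$ a dg algebra. Then $\gamma:\iota\{A,B\}\to\{A,B\}_\infty$ is an equivalence, that is,*
$$\mathrm{Map}_{\mathcal C}(E,\iota\{A,B\})\simeq\mathrm{Map}_{\mathcal A}(A,[E,B])\quad\text{for every }E_1\text{-coalgebra }E,$$
*in each of the following cases:*

* *(a) $A$ is connective and $B$ is coconnective;*
* *(b) $H(A)$ is a free graded algebra and $B$ is arbitrary;*
* *(c) $H(A)$ is finite-dimensional and $B=k$.*

*Let $C$ be a dg coalgebra and $D$ a fibrant dg coalgebra. Then $\gamma:\iota\,\mathrm{HOM}(C,D)\to\mathrm{HOM}_\infty(\iota C,\iota D)$ is an equivalence in each of the following cases:*

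* *(a′) $C$ is connective and $D$ is coconnective;*
* *(b′) $H(D)$ is a cofree graded coalgebra and $C$ is arbitrary.*

Case (a) has no finiteness hypothesis. It shows that Péroux's hom objects between ordinary algebras are realized by the strict Anel–Joyal enrichment on cofibrant resolutions. Corollary 5.2 gives an explicit formula.

The proof rests on the next two theorems. Write $T^\vee$ for the classical, non-conilpotent cofree dg coalgebra functor.

**Theorem B.** *For every complex $V$, the canonical map $\iota T^\vee V\to T^\vee_\infty V$ is an equivalence.*

**Theorem C.** *For all $E\in\mathcal S$ and all coconnective $Z\in\mathcal S$, the map $\mathrm{Map}_{\mathcal S}(E,Z)\to\mathrm{Map}_{\mathcal C}(\iota E,\iota Z)$ is an equivalence. Moreover, $\iota$ restricts to a symmetric monoidal equivalence $\mathcal S_{\le0}\simeq\mathcal C_{\le0}$ between the full subcategories of coconnective objects.*

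Call an $E_1$-coalgebra *strictifiable* if it lies in the essential image of $\iota$.

**Theorem D.** *Over every field:*

1. *There is a dg algebra $A$ with homology in degrees $-1$ and $0$ such that $\{A,k\}_\infty$ is not strictifiable.*
2. *There is a connective dg algebra $A'$ such that $\{A',k[\beta]\}_\infty$ is not strictifiable, where $|\beta|=2$.*
3. *There is a non-strictifiable $E_1$-coalgebra with homology in degrees $0$ and $1$.*

Thus Theorem A cannot hold for all $A$ and $B$. The bound on $A$ in case (a) and the bound in Theorem C are optimal. The hypothesis on $B$ in (a) and the finiteness hypothesis in (c) cannot be dropped. I do not know whether (a) extends to all $B$ with homology bounded above.

To my knowledge Theorems A–D are new. I do not claim as new the weaker statement that $\iota$ is not an equivalence.

## 2. Conventions and quoted results

We write $U$ for the forgetful functors to $\mathcal D$; they are conservative. We write $T$ for the tensor algebra and $X^*=[X,k]$. Homology identifies the homotopy category of $\mathcal D$ with graded vector spaces, as a symmetric monoidal category. The localization from complexes to $\mathcal D$ is symmetric monoidal and preserves internal homs, so it preserves convolution algebras.

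**Strict coalgebras** [AJ, §§2.1–2.5, 3.5, 5.2].

* Every dg coalgebra is the directed union of its finite-dimensional dg subcoalgebras.
* $T^\vee$ preserves directed colimits. If $V$ has zero differential, then so does $T^\vee V$, and it is the cofree graded coalgebra on $V$.
* Reflexive equalizers of dg coalgebras are computed in complexes.
* $\{TV,B\}=T^\vee[V,B]$ and $\mathrm{HOM}(C,T^\vee V)=T^\vee[C,V]$.
* $A^\circ:=\{A,k\}$ is the directed union of the $N^*\subseteq A^*$, where $N$ runs over the finite-dimensional quotient dg algebras of $A$.

**Model structures.** Dg algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. It presents $\mathcal A$ [HA, 4.1.8.4]. Dg coalgebras form a combinatorial model category whose weak equivalences are the quasi-isomorphisms and whose cofibrations are the injections. See [HKRS, LL], which extend [GG].

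The left adjoints $U$, $-\otimes C$ and $[-,B]:\mathsf{dgCoalg}\to\mathsf{dgAlg}^{op}$ preserve cofibrations and weak equivalences. So for $A$ cofibrant, $D$ fibrant and $E\in\mathcal S$, the canonical maps are equivalences
$$\begin{aligned}\mathrm{Map}_{\mathcal S}(E,T^\vee V)&\simeq\mathrm{Map}_{\mathcal D}(UE,V),\\ \mathrm{Map}_{\mathcal S}(E,\mathrm{HOM}(C,D))&\simeq\mathrm{Map}_{\mathcal S}(E\otimes C,D),\\ \mathrm{Map}_{\mathcal S}(E,\{A,B\})&\simeq\mathrm{Map}_{\mathcal A}(A,[E,B]).\end{aligned}\tag{1}$$
Localizing cosimplicial dg coalgebras at levelwise quasi-isomorphisms gives $\mathrm{Fun}(\Delta,\mathcal S)$, and likewise for complexes [HA, 1.3.4.25].

**Higher algebra.** The ∞-category $\mathcal C$ is presentable and $U:\mathcal C\to\mathcal D$ preserves colimits [P].

We use three standard facts about an algebra $R$ in a stable monoidal ∞-category whose tensor product is exact in each variable. We apply them in $\mathcal D^{op}$. Presentability is not an issue, because one may pass to Ind-objects of a small stable monoidal subcategory containing the objects involved.

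* **(F1)** The free bimodule on $X$ is $R\otimes X\otimes R$, and cofibres of bimodules are computed on underlying objects [HA, §4.3.3].
* **(F2)** A bimodule $Q$ has a trivial square-zero extension $R\to R\oplus Q$. In the homotopy category its multiplication is given by the usual formula [HA, §7.3.4].
* **(F3)** If $u:\mathbf 1\to R$ is invertible, there is an algebra map $c_u:R\to R$ given in the homotopy category by $x\mapsto uxu^{-1}$.

For (F3), recall that $R$ is the endomorphism algebra of the right module $R$. Hence left $R$-actions on this module correspond to algebra maps $R\to R$ [HA, §4.7.1]. Transport the standard action along the automorphism given by left multiplication by $u$.

## 3. The cofree coalgebra

The argument is a homotopical dual of the classical proof that ring epimorphisms are detected by inner derivations.

**Proof of Theorem B.** Both sides preserve quasi-isomorphisms in $V$, so we may assume that $V$ has zero differential. Let $Y=T^\vee_\infty V$, with cogenerating map $p:Y\to V$.

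*Step 1: a bicomodule.* By (F1), $Y\otimes Y$ and $Y\otimes V\otimes Y$ are the cofree $Y$-bicomodules on $k$ and $V$. The map $p\otimes\varepsilon-\varepsilon\otimes p:Y\otimes Y\to V$ therefore determines a bicomodule map $\delta:Y\otimes Y\to Y\otimes V\otimes Y$. In the homotopy category,
$$\delta=(1\otimes p\otimes1)(\Delta\otimes1-1\otimes\Delta).$$
Let $j:Q\to Y\otimes Y$ be its fibre, with coactions $\ell:Q\to Y\otimes Q$ and $\rho:Q\to Q\otimes Y$. Put
$$\varphi=(\varepsilon\otimes\varepsilon)j:Q\to k,\qquad \theta=(\varepsilon\otimes1-1\otimes\varepsilon)j:Q\to Y.$$
Since $j$ is a bicomodule map, $\theta=(\varphi\otimes1)\rho-(1\otimes\varphi)\ell$. Also
$$p\theta=-(\varepsilon\otimes1\otimes\varepsilon)\delta j=0.$$

*Step 2: $\theta=0$.* By (F2), $Y\oplus Q$ is an $E_1$-coalgebra and the projection $\pi:Y\oplus Q\to Y$ is a morphism in $\mathcal C$. The functional $u=(\varepsilon,\varphi)$ has convolution inverse $(\varepsilon,-\varphi)$. By (F3), there is an endomorphism $c_u$ of $Y\oplus Q$ in $\mathcal C$ with underlying map $(u\otimes1\otimes u^{-1})(\Delta\otimes 1)\Delta$.

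Expanding this on the two summands shows that $\pi c_u$ has underlying map $(\mathrm{id}_Y,\theta)$, whereas $\pi$ has underlying map $(\mathrm{id}_Y,0)$. Since $p\theta=0$, we have $p\pi c_u\simeq p\pi$. The universal property of $Y$ gives $\pi c_u\simeq\pi$. Hence $\theta=0$.

*Step 3: $p$ separates coalgebra maps into $H(Y)$.* Let $f,g:E\to H(Y)$ be maps of graded coalgebras with $pf=pg$. Then
$$H(\delta)(f\otimes g)\Delta=(f\otimes pf\otimes g-f\otimes pg\otimes g)(\Delta\otimes1)\Delta=0.$$
So $(f\otimes g)\Delta$ takes values in $\ker H(\delta)=\operatorname{im}H(j)$. By Step 2, $\varepsilon\otimes1$ and $1\otimes\varepsilon$ agree on this subspace. Therefore
$$g=(\varepsilon\otimes1)(f\otimes g)\Delta=(1\otimes\varepsilon)(f\otimes g)\Delta=f.$$

*Step 4: conclusion.* The comparison map induces a map of graded coalgebras $s:T^\vee V\to H(Y)$ over $V$. Cofreeness of $T^\vee V$ gives a map of graded coalgebras $r:H(Y)\to T^\vee V$ over $V$, and shows that $rs=\mathrm{id}$. Step 3 shows that $sr=\mathrm{id}$. ∎

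## 4. Rectification of coconnective coalgebras

For a dg coalgebra $C$, the subcomplex $C_{>0}+dC_1$ is a coideal. Let $\tau C$ be the quotient coalgebra. The functor $\tau$ is idempotent and preserves quasi-isomorphisms, so it exhibits $\mathcal S_{\le0}$ as a reflective subcategory of $\mathcal S$ [HTT, 5.2.7.4].

If $V$ lies in degrees $\le0$, then $T^\vee V\to V$ factors through $\tau T^\vee V$. Hence $T^\vee V$ is a retract of $\tau T^\vee V$ and lies in degrees $\le0$. By Theorem B, both $T^\vee$ and $T^\vee_\infty$ preserve coconnective objects.

Let $X^\bullet$ be a cosimplicial complex in degrees $\le0$. Its limit in $\mathcal D$ is the total complex of its normalized cochains,
$$(\mathrm{Tot}\,X)_n=\bigoplus_{p\ge0}(N^pX)_{n+p}.$$
The sum is finite in each degree, so it agrees with the product. In particular, $\mathrm{Tot}$ commutes with tensoring by a complex in degrees $\le0$.

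The dual of the Eilenberg–Mac Lane shuffle map is a natural coassociative and counital map
$$\mathrm{Tot}(X\otimes X')\to\mathrm{Tot}\,X\otimes\mathrm{Tot}\,X'.$$
So $\mathrm{Tot}$ takes cosimplicial dg coalgebras in degrees $\le0$ to dg coalgebras, and takes a constant diagram to its value.

**Lemma 4.1.** *In both $\mathcal C$ and $\mathcal S$, a cosimplicial diagram of coconnective objects has a limit, and $U$ preserves it. Hence the limit is coconnective and is preserved by $\iota$. For a strict diagram in degrees $\le0$, it is the dg coalgebra $\mathrm{Tot}\,X$.*

*Proof for $\mathcal C$.* The tensor product of $(\mathcal D_{\le0})^{op}$ preserves geometric realizations in each variable. By [HA, 3.2.3.1], $\mathcal C_{\le0}$ has cosimplicial limits, computed on underlying objects. The inclusion $(\mathcal D_{\le0})^{op}\to\mathcal D^{op}$ is symmetric monoidal and has a right adjoint, namely truncation. So the induced functor on algebras has a right adjoint [HA, 7.3.2.13]. Hence $\mathcal C_{\le0}\to\mathcal C$ preserves limits.

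*Proof for $\mathcal S$.* Write $c$ for the constant diagram functor. For a cosimplicial dg coalgebra $X$, put
$$GX=\mathrm{Tot}(\tau X),\qquad (G'X)^p=\mathrm{Tot}\bigl([q]\mapsto\tau X^{p+1+q}\bigr),$$
where $[p+1+q]$ is the join $[p]\star[q]$. Both constructions preserve levelwise quasi-isomorphisms. The inclusions of $[q]$ and $[p]$ into the join give natural maps of cosimplicial dg coalgebras
$$cGX\xrightarrow{\ a\ }G'X\xleftarrow{\ b\ }X.$$

For fixed $p$, the coaugmented cosimplicial object $\tau X^p\to\tau X^{p+1+\bullet}$ has extra codegeneracies. So $b$ is a levelwise quasi-isomorphism when the terms of $X$ are coconnective.

For fixed $q$, the object $\tau X^q\to\tau X^{\bullet+1+q}$ also has extra codegeneracies. Interchanging the two totalizations shows that $G(a)$ is a quasi-isomorphism.

After localization we obtain a natural transformation $\eta=b^{-1}a:cG\to\mathrm{id}$ of endofunctors of $\mathrm{Fun}(\Delta,\mathcal S_{\le0})$. We have just seen that $G(\eta_X)$ is an equivalence. So is $\eta_{cGX}$, because $a$ and $b$ are identities on constant diagrams in degrees $\le0$.

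By the dual of [HTT, 5.2.7.4], $cG$ is a colocalization with counit $\eta$. Its essential image consists of the constant diagrams. Since $\Delta$ is weakly contractible, for $Z\in\mathcal S_{\le0}$ we get
$$\mathrm{Map}(Z,GX)\simeq\mathrm{Map}(cZ,cGX)\simeq\mathrm{Map}(cZ,X).$$
Thus $\eta_X$ is a limit cone in $\mathcal S_{\le0}$, and hence in $\mathcal S$ by reflectivity. Finally, $U\eta_X$ is a limit cone because its totalization is the equivalence $UG(\eta_X)$. ∎

**Proof of Theorem C.** Let $Z\in\mathcal S_{\le0}$. The canonical resolution
$$Z\to(T^\vee U)^{\bullet+1}Z$$
has coconnective terms and splits after applying $U$. By Lemma 4.1 and conservativity, it is a limit cone in $\mathcal S$ and remains one in $\mathcal C$.

For any $E\in\mathcal S$ and any $V$, the map
$$\mathrm{Map}_{\mathcal S}(E,T^\vee V)\to\mathrm{Map}_{\mathcal C}(\iota E,\iota T^\vee V)$$
is an equivalence. Indeed, by (1) and Theorem B, both sides map compatibly by equivalences to $\mathrm{Map}_{\mathcal D}(UE,V)$. Passing to the limit over the resolution proves the first assertion.

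Now let $Y\in\mathcal C_{\le0}$. In the same way, $Y$ is the limit of $(T^\vee_\infty U)^{\bullet+1}Y$. By Theorem B, the terms of this diagram lie in the essential image of $\iota|_{\mathcal S_{\le0}}$. That functor is fully faithful, so the whole diagram lifts to $\mathcal S_{\le0}$. If $Z$ is the limit of the lift, then $\iota Z\simeq Y$ by Lemma 4.1. ∎

## 5. Proof of Theorem A, except case (c)

**Cases (b) and (b′).** The universal properties give
$$\{TV,B\}_\infty\simeq T^\vee_\infty[V,B],\qquad \mathrm{HOM}_\infty(\iota C,T^\vee_\infty V)\simeq T^\vee_\infty[C,V].\tag{2}$$

In case (b), choose cycles representing free generators of $H(A)$. This gives a quasi-isomorphism $TV\to A$ between cofibrant algebras, so we may assume $A=TV$. Then $\gamma$ is the canonical map $\iota T^\vee[V,B]\to T^\vee_\infty[V,B]$, and Theorem B applies.

In case (b′), choose a chain map $D\to V$ inducing the cogenerating map of $H(D)$. This gives a quasi-isomorphism $D\to T^\vee V$ between fibrant coalgebras. Now apply Theorem B to $V$ and to $[C,V]$.

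**Lemma 5.1.** *Let $X\in\mathcal S$, $Y\in\mathcal C_{\le0}$ and $\gamma:\iota X\to Y$. Suppose that the induced map $\mathrm{Map}_{\mathcal S}(E,X)\to\mathrm{Map}_{\mathcal C}(\iota E,Y)$ is an equivalence for all $E\in\mathcal S$. Then $\gamma$ is an equivalence.*

*Proof.* By Theorem C, we may write $Y=\iota Z$ and $\gamma=\iota g$ for some $g:X\to Z$. By Theorem C again, the hypothesis says that $\mathrm{Map}_{\mathcal S}(E,g)$ is an equivalence for all $E$. So $g$ is an equivalence. ∎

**Case (a).** In $\mathcal A$, the algebra $A$ is the geometric realization of its bar resolution $T^{\bullet+1}A$. By (2),
$$\{A,B\}_\infty\simeq\lim_{[p]\in\Delta}T^\vee_\infty[T^pA,B].\tag{3}$$
Each $T^pA$ is connective, so each $[T^pA,B]$ is coconnective. By Lemma 4.1, $\{A,B\}_\infty$ is coconnective. The third equivalence in (1) is exactly the hypothesis of Lemma 5.1 for $X=\{A,B\}$.

**Case (a′).** The canonical resolution writes $\iota D$ as a cosimplicial limit of objects $T^\vee_\infty V^p$ with $V^p$ coconnective. By (2) and Lemma 4.1, $\mathrm{HOM}_\infty(\iota C,\iota D)$ is coconnective. By (1) and Theorem C,
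$$\mathrm{Map}_{\mathcal S}(E,\mathrm{HOM}(C,D))\simeq\mathrm{Map}_{\mathcal S}(E\otimes C,D)\simeq\mathrm{Map}_{\mathcal C}(\iota E\otimes\iota C,\iota D).$$
So Lemma 5.1 applies. ∎

**Corollary 5.2.** *Let $A$ be any dg algebra in degrees $\ge0$ and $B$ any dg algebra in degrees $\le0$. Then $\{A,B\}_\infty$ is represented by the dg coalgebra*
$$\mathrm{Tot}\,\{T^{\bullet+1}A,B\}=\mathrm{Tot}\,T^\vee[T^\bullet A,B].$$
*If $A$ and $B$ are ordinary algebras, then $H_0\{A,B\}_\infty$ is Sweedler's universal measuring coalgebra.*

*Proof.* The first claim follows from (3), case (b), the naturality of $\gamma$, and Lemma 4.1. For ordinary algebras, $H_0$ of this complex is the equalizer of the reflexive pair $\{TA,B\}\rightrightarrows\{TTA,B\}$, which is $\{A,B\}$. ∎

## 6. Duality and case (c)

Let $\Lambda$ be an abelian group. Let $\mathcal V=\mathrm{Fun}(\Lambda,\mathcal D)$ be the ∞-category of complexes with a weight grading by $\Lambda$, with the convolution tensor product. Let $\mathbb D$ be the weightwise linear dual. Call $X\in\mathcal V$ *tame* if, for each $n$, every weight component of $H(X)^{\otimes n}$ is finite-dimensional.

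**Lemma 6.1.** *Let $A$ be a tame algebra in $\mathcal V$. There is a coalgebra $C$ in $\mathcal V$, with underlying object $\mathbb DA$, and an equivalence of algebras $\mathbb DC\simeq A$. For every coalgebra $E$ in $\mathcal V$, the functor $\mathbb D$ induces an equivalence*
$$\mathrm{Map}_{\mathrm{coalg}}(E,C)\simeq\mathrm{Map}_{\mathrm{alg}}(A,\mathbb DE).$$

*Proof.* Put $X=\mathbb DA$, so that $\mathbb DX\simeq A$ as objects. The functor $\mathbb D:\mathcal V^{op}\to\mathcal V$ is lax monoidal, so it is a map of planar ∞-operads. On operations whose inputs all equal $X$, it is the map
$$\mathrm{Map}(E,X^{\otimes n})\to\mathrm{Map}(A^{\otimes n},\mathbb DE)\simeq\mathrm{Map}(E,\mathbb D(A^{\otimes n})).\tag{4}$$
By tameness, $X^{\otimes n}\to\mathbb D(A^{\otimes n})$ is an equivalence. So (4) is an equivalence for all objects $E$ and all $n\ge0$.

Taking $E=X$ shows that $\mathbb D$ identifies the full suboperads spanned by $X$ and by $A$. Hence the algebra structure on $A$ lifts to a coalgebra structure $C$ on $X$.

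Algebras are sections over $\Delta^{op}$. By the end formula for natural transformations [GHN, Prop. 5.1], each of the two mapping spaces in the statement is a limit over the twisted arrow category of $\Delta^{op}$. The map between them is a limit of finite products of the maps (4), so it is an equivalence. ∎

Take $\Lambda=0$. If $H(A)$ is finite-dimensional, the lemma shows that $U\{A,k\}_\infty\to A^*$ is an equivalence. Its composite with $\gamma$ is the inclusion $A^\circ\subseteq A^*$. So case (c) follows from the next proposition.

**Proposition 6.2.** *If $A$ is cofibrant and $H(A)$ is finite-dimensional, then $A^\circ\to A^*$ is a quasi-isomorphism.*

*Proof.* Let $\pi:A\to N$ be a finite-dimensional quotient dg algebra. We first factor $\pi$ through maps of left dg modules $A\to M\to N$, where $M$ is finite-dimensional and $A\to M$ is a quasi-isomorphism.

The kernel $I$ of $\pi$ has finite-dimensional homology. So it contains an acyclic subcomplex $J$ of finite codimension. Let $q:A\to M=A/J$ be the quotient map of complexes; it is a quasi-isomorphism.

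Let $\mathcal E\subseteq\mathrm{End}_k(A)$ be the dg algebra of endomorphisms preserving $I$. Let $\mathcal E'\subseteq\mathcal E$ consist of those that also preserve $J$. The quotient complex $\mathcal E/\mathcal E'\cong[J,I/J]$ is acyclic, and both algebras surject onto $\mathrm{End}_k(N)$. Thus $\mathcal E'\to\mathcal E$ is a weak equivalence between fibrant objects of $\mathsf{dgAlg}/\mathrm{End}_k(N)$.

Since $A$ is cofibrant, left multiplication $A\to\mathcal E$ lifts up to homotopy to a map $f:A\to\mathcal E'$ over $\mathrm{End}_k(N)$. Through $f$, the complex $M$ becomes a dg module and $M\to N$ becomes a module map. The module map $A\to M$, $a\mapsto q(f(a)(1))$, lifts $\pi$. It induces $H(q)$ on homology, because $f$ is homotopic to left multiplication. This is the required factorization.

The dual map $M^*\to A^*$ lands in $A^\circ$, because the annihilator of $M$ is a dg ideal of finite codimension. We obtain
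$$N^*\to M^*\to A^\circ\to A^*,$$
where $M^*\to A^*$ is a quasi-isomorphism. So $H(A^\circ)\to H(A^*)$ is surjective.

Every class in $H(A^\circ)$ comes from some $H(N^*)$. If it vanishes in $H(A^*)$, then it vanishes in the corresponding $H(M^*)$, and hence in $H(A^\circ)$. ∎

This completes the proof of Theorem A.

**Corollary 6.3.** *Every $E_1$-coalgebra with finite-dimensional homology is strictifiable.*

*Proof.* For such a coalgebra $C$, Lemma 6.1 shows that $C\to\{C^*,k\}_\infty$ is an equivalence. Apply case (c) to a cofibrant model of $C^*$. ∎

## 7. Sharpness

### Two algebras

Take letters $t_i,u_i,z_i$ for $i\ge1$, with degrees
$$|t_i|=2,\qquad|u_i|=1,\qquad|z_i|=2i.$$
Let $P'$ be the tensor coalgebra on their span, with the deconcatenation coproduct. Let $b$ be the coderivation of degree $-1$ whose projection to the cogenerators sends
$$u_i\underbrace{t_i\cdots t_i}_{i}\longmapsto z_i$$
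and sends every other word to $0$. Every word occurring in the image of $b$ contains some $z_i$. So the coderivation $b^2$ has zero projection, and $b^2=0$.

Define $P$ in the same way, but identify all the $z_i$ with one letter $z$ and use the degrees $|t_i|=0$, $|u_i|=1$, $|z|=0$.

Let $A'=\Omega P'$ and $A=\Omega P$ be the cobar constructions. Each is the free graded algebra on symbols $[w]$ of degree $|w|-1$, one for each nonempty word $w$, with
$$d[w]=-[bw]-\sum_{\substack{w=w'w''\\ w',w''\neq\emptyset}}(-1)^{|w'|}[w'][w''].\tag{5}$$
The right side involves only shorter words, so both algebras are cofibrant. The algebra $A'$ lies in degrees $\ge0$.

Let $\bar w$ be the word obtained from $w$ by replacing each $z_i$ by $z$. There is a dg algebra map
$$h:A'\to A\otimes k[\beta],\qquad [w]\mapsto[\bar w]\,\beta^{(|w|-|\bar w|)/2}.$$
It sends $[z_i]$ to $[z]\beta^i$.

To compute $H(A)$, filter $A$ by the total number of letters. The term $[bw]$ in (5) lowers this number. The associated graded complex is therefore the cobar construction of a tensor coalgebra with zero differential, whose part with $n\ge2$ letters is acyclic. Hence $H(A)$ has the basis
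$$1,\ [u_i]\ \text{ in degree }0,\qquad [t_i],\ [z]\ \text{ in degree }-1.$$

### A dimension bound

The next argument is modelled on the standard use of Krull's height theorem to bound the rank of a matrix factorization, or the strength of a polynomial, from below.

**Lemma 7.1.** *Let $E$ be a finite-dimensional $\mathbb Z/2$-graded dg algebra and $\alpha:A'\to E$ a map of $\mathbb Z/2$-graded dg algebras. Let $\lambda:E\to k$ be linear with $\lambda d=0$. Then $\lambda(\alpha[z_i])\ne0$ for at most $\dim E$ indices $i$.*

*Proof.* Let $S$ be a finite set of such indices. Let $R=k[[x_j:j\in S]]$ be the commutative power series ring, with maximal ideal $\mathfrak m$. Let $w$ range over words in the letters $t_j$ with $j\in S$, and write $x^w$ for the corresponding monomial. For $i\in S$, define elements of $E\otimes R$ by
$$\Theta=\sum_{w\ne\emptyset}\alpha[w]\,x^w,\qquad \Upsilon_i=\sum_w\alpha[u_iw]\,x^w,\qquad Z_i=\sum_w\alpha[z_iw]\,x^w.$$
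We have $b(u_iw)=z_iv$ if $w=t_i^{\,i}v$, and $b(u_iw)=0$ otherwise. Every nonempty prefix of $u_iw$ has odd degree. So (5) gives
$$d\Upsilon_i=-x_i^{\,i}Z_i+\Upsilon_i\Theta.$$
Applying $\lambda$, extended $R$-linearly, gives
$$x_i^{\,i}\,\lambda(Z_i)=\lambda(\Upsilon_i\Theta).$$

The series $\lambda(Z_i)$ is a unit, since its constant term is $\lambda(\alpha[z_i])$. The right side lies in the ideal $\mathfrak a\subseteq\mathfrak m$ generated by the $\dim E$ coordinates of $\Theta$. So $\mathfrak a$ contains a power of every variable and is $\mathfrak m$-primary. Krull's height theorem gives $|S|=\dim R\le\dim E$. ∎

### Proof of Theorem D

*A coalgebra that detects $[z]$.* Let $\Lambda$ be the free abelian group on $e_0,e_1,e_2,\dots$. Assign weights
$$\mathrm{wt}(z)=e_0,\qquad \mathrm{wt}(t_i)=e_i,\qquad \mathrm{wt}(u_i)=e_0-ie_i.$$
The coderivation $b$ preserves weight, so $A$ is an algebra in $\mathcal V$.

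This algebra is tame. Consider a tensor product of $n$ basis elements of $H(A)$ with total weight $\mu$. Suppose that $i>n$ and that the coefficient of $e_i$ in $\mu$ is zero. Then the number of factors $[t_i]$ is $i$ times the number of factors $[u_i]$, so both numbers are zero. Thus, for fixed $n$ and $\mu$, only finitely many basis elements can occur.

Apply Lemma 6.1, and then the symmetric monoidal functor $\mathcal V\to\mathcal D$ that takes the direct sum over all weights. We obtain $C\in\mathcal C$ with homology in degrees $0$ and $1$. The inclusion of the weightwise dual into the full dual is a monoidal natural transformation. It gives a morphism $m:A\to C^*$ in $\mathcal A$ that is injective on homology. Choose $\xi\in H_1(C)$ that pairs nontrivially with $m[z]$.

*No strict coalgebra detects $[z]$.* We claim:

> $(\ast)$ For every dg coalgebra $F$, every morphism $A\to F^*$ in $\mathcal A$ sends $[z]$ to zero in homology.

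Since $A$ is cofibrant, such a morphism is represented by a strict map. Suppose that the image of $[z]$ pairs nontrivially with a cycle $y\in F$. Choose a finite-dimensional dg subcoalgebra $F_0$ containing $y$. Let $\alpha$ be the $\mathbb Z/2$-graded composite
$$A'\xrightarrow{h}A\otimes k[\beta]\xrightarrow{\beta\mapsto1}A\to F^*\to F_0^*,$$
and let $\lambda$ be evaluation at $y$. Then $\lambda(\alpha[z_i])\ne0$ for all $i$, contradicting Lemma 7.1.

*Parts 1 and 3.* The morphism $m$ and $(\ast)$ show that $C$ is not strictifiable. By the universal property, $m$ factors as
$$A\to(\{A,k\}_\infty)^*\to C^*.$$
The first map is therefore nonzero on $[z]$, and $(\ast)$ shows that $\{A,k\}_\infty$ is not strictifiable.

*Part 2.* Put $B=k[\beta]$, and consider
$$m':A'\xrightarrow{h}A\otimes B\xrightarrow{m\otimes1}C^*\otimes B\to[C,B].$$
The value of $m'[z_i]$ on $\xi$ is a nonzero multiple of $\beta^i$.

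Suppose that $\{A',B\}_\infty\simeq\iota F$. Then $m'$ is induced by a morphism $g:C\to\iota F$ and a morphism $A'\to[F,B]$. The latter may be taken strict, since $A'$ is cofibrant. Choose a cycle $y$ representing $g_*\xi$ and a finite-dimensional dg subcoalgebra $F_0\subseteq F$ containing it. Let $\alpha$ be the composite
$$A'\to[F_0,B]=F_0^*\otimes B\xrightarrow{\beta\mapsto1}F_0^*,$$
and let $\lambda$ be evaluation at $y$. Again $\lambda(\alpha[z_i])\ne0$ for all $i$, contradicting Lemma 7.1. ∎

### A consequence

Péroux [P, §3] obtains a filtered colimit formula for cofree coalgebras under the hypothesis that the ∞-category of coalgebras is compactly generated. For $E_1$-coalgebras over a field, the conclusion holds although the hypothesis fails.

**Corollary 7.2.** *The functor $T^\vee_\infty$ preserves filtered colimits, but $\mathcal C$ is not compactly generated.*

*Proof.* Theorem B gives a natural isomorphism $H(T^\vee_\infty V)\cong T^\vee(HV)$. The right side preserves filtered colimits in $V$. Since $U$ is conservative and preserves colimits, the first claim follows.

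By adjunction, $U$ preserves compact objects. So compact objects of $\mathcal C$ have finite-dimensional homology, and they are strictifiable by Corollary 6.3. If $\mathcal C$ were compactly generated, the coalgebra $C$ above would be a filtered colimit of strictifiable coalgebras. The class $\xi$ would come from one of them, contradicting $(\ast)$. ∎
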